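\documentclass[a4paper]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\F{\mathbf{F}}
\def\Fbar{\overline{\mathbf{F}}_q}
\def\P{\mathbf{P}}
\def\cO{\mathcal{O}}
\def\pred{\pi_{\mathrm{red}}}
\def\pirr{\pi_{\mathrm{irr}}}
\DeclareMathOperator{\slfrak}{\mathfrak{sl}}
\DeclareMathOperator{\glfrak}{\mathfrak{gl}}
\DeclareMathOperator{\Mat}{M}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[The probability of generating $\slfrak_n(\F_q)$]{The probability of generating the special linear Lie algebra over a finite field}
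\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\F_q$ have characteristic $p$, let $n\geq 3$, and assume $(n,p)\neq(3,2),(3,3),(4,2)$. We prove that two random elements fail to generate the Lie algebra $\slfrak_n(\F_q)$ with probability $(2+o(1))\,q^{2-n}/(q-1)$ as $|\slfrak_n(\F_q)|\to\infty$. The probability that they act absolutely irreducibly and still fail to generate is $q^{-n^2/2+o(n^2)}$ as $n\to\infty$, uniformly in $q$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Rates of random generation}

When a random pair is known to generate an algebraic structure, the next question is \emph{how rare the exceptions are, and what causes them}. Two random permutations of $n$ points generate at least the alternating group with high probability \cite{Dix}. The probability of failure is $1/n+O(1/n^2)$, and the main term comes from a common fixed point \cite{Bab}. For a finite simple group, the probability of failure has the order of the reciprocal of the least index of a proper subgroup \cite{KL,LS}. These rates were found using the classification of finite simple groups, although for permutations one can now do without it \cite{EV,Ebe}. For matrix algebras the maximal subalgebras are known, which gives good estimates \cite{KMP,SS}, and there is even an exact formula \cite{Rei}.

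\subsection{Lie algebras}

Let $\F_q$ be a finite field of characteristic $p$. Cantor, Jezernik and Zozaya \cite{CJZ} showed that $\slfrak_n(\F_q)$ is $2$-generated if and only if $(n,p)\neq(3,3),(4,2)$. Choudhary, Kishnani and Singh \cite{CKS} recently proved $2$-generation for the other Chevalley types in odd characteristic.

Write $\pi(n,q)$ for the probability that two independent uniformly random elements of $\slfrak_n(\F_q)$ fail to generate it. Jezernik and Zozaya \cite{JZ} proved that, apart from the two exceptions, $\pi(n,q)\to0$ as $|\slfrak_n(\F_q)|\to\infty$. Their proof gives $\pi(n,q)\leq n^{-\gamma}$ for every fixed $\gamma$ and all large $n$, and we know of no better bound in the literature. The evident obstruction, a common invariant line or hyperplane, has exponentially small probability. To show that nothing else competes with it, one has to control the irreducible subalgebras of $\slfrak_n(\F_q)$, and these have not been classified.

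\subsection{Main results}

We determine the asymptotics of $\pi(n,q)$ in the whole range. Implied constants are absolute unless a subscript indicates otherwise.

\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ such that, whenever $n\geq3$ and $(n,p)\neq(3,2),(3,3),(4,2)$,
\[
\pi(n,q)=\frac{2}{q^{n-2}(q-1)}\bigl(1+O(q^{-cn})\bigr).
\]
For $n$ larger than an absolute constant, the relative error is $O(q^{3-n})$. Moreover, $\pi(3,q)=q^{-1}+O(q^{-2})$ for even $q$, and $\pi(2,q)=q^{-1}+q^{-2}-q^{-3}$ for all $q$.
\end{theorem}

In the cases $(3,3)$ and $(4,2)$ we have $\pi(n,q)=1$ by \cite{CJZ}. The new exception $(3,2)$ arises because symmetric matrices form a Lie algebra in characteristic $2$.

Theorem~\ref{thm:main} comes from a much finer estimate. Write
\[
\pi(n,q)=\pred(n,q)+\pirr(n,q),
\]
where $\pred$ is the probability that the pair does not act absolutely irreducibly on $\F_q^n$. By Burnside's theorem, $\pirr$ is the probability that the pair generates the associative algebra $\Mat_n(\F_q)$ but not the Lie algebra $\slfrak_n(\F_q)$.

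\begin{theorem}\label{thm:irr}
For all $n\geq3$ and all $q$,
\[
q^{-n^2/2-O(n)}\leq\pirr(n,q)\leq q^{-n^2/2+O(n^{21/11}\log n)}.
\]
\end{theorem}

In particular, when $p\nmid n$, the formula of \cite{Rei} evaluates $\pi(n,q)$ up to an error of $q^{-n^2/2+o(n^2)}$, since adding scalars does not affect irreducibility. We do not determine the lower order terms of the exponent in Theorem~\ref{thm:irr}, and we do not treat the other classical types.

\subsection{Method of proof}

Let $L$ be the Lie algebra generated by a random pair $A,B$. As in \cite{JZ}, we study $L$ through additive relations among eigenvalues. The matrix $A$ has only $q^{n-1}$ possible characteristic polynomials, which is too few for our purpose, so we use the pencil $A+tB$ instead. Its characteristic polynomial has about $n^2/2$ coefficients in $\F_q$. We show that no value is taken more often than average by a factor exceeding $\exp(6n^{3/2})$. This is proved by counting sheaves on the projective plane.

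It follows that, outside an event of probability $q^{-n^2/2+o(n^2)}$, the eigenvalues of a suitable matrix $A+\tau B$ span a large space over $\F_p$. We do not need their differences to be distinct. An isoperimetric inequality shows that most directions in this space rarely occur as differences. If $L$ is absolutely irreducible, this produces an ideal spanned by matrices of small rank.

We then prove, in every characteristic, that an irreducible Lie algebra spanned by traceless matrices of small rank either preserves a bilinear form or is all of $\slfrak_n$. The last step of that proof uses the block theorem of \cite{JZ}. Thus, if $L$ is proper, it normalises either a bilinear form up to scalars or a proper associative algebra, and such pairs can be counted. No classification of simple Lie algebras is used. A separate dimension argument gives the sharp rate for bounded $n$.

\subsection{Reader's guide}

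Section~\ref{sec:pencils} bounds the distribution of the characteristic polynomial of a random pencil. Section~\ref{sec:extract} extracts an ideal spanned by matrices of small rank, and Section~\ref{sec:small-rank} studies Lie algebras with this property. Section~\ref{sec:irr} combines these results to prove Theorem~\ref{thm:irr}. Section~\ref{sec:red} estimates $\pred$. Section~\ref{sec:bounded} treats bounded $n$ and completes the proof of Theorem~\ref{thm:main}.

\section{Characteristic polynomials of random pencils}\label{sec:pencils}

For $A,B\in\slfrak_n(\F_q)$, the characteristic polynomial $\chi_{A+tB}$ belongs to
\[
\mathcal F=\{x^n+a_2x^{n-2}+\dots+a_n \mid a_i\in\F_q[t],\ \deg a_i\leq i\},
\]
a set of size $q^{(n^2+3n-4)/2}$. The goal of this section is the following bound.

\begin{theorem}\label{thm:fibre}
Let $A,B\in\slfrak_n(\F_q)$ be uniformly random. For every $f\in\mathcal F$,
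\[
\P(\chi_{A+tB}=f)\leq \exp(6n^{3/2})/|\mathcal F|.
\]
\end{theorem}

We use the classical correspondence between pencils and sheaves on plane curves \cite{Bea}. The sets being counted are closely related to fibres of a Hitchin fibration, whose dimensions are known \cite{CL}. What we need is a point count that is uniform in $n$ and $q$ and allows nonreduced curves.

We work on the projective plane over $\F_q$ with coordinates $x,y,z$. A \emph{monic form} of degree $d$ is a homogeneous polynomial in which $x^d$ has coefficient $1$.

\subsection{Counting ideals}

Let $g$ be a monic form of degree $d\geq1$, and let $C$ be the subscheme it defines. Let $N(g,c)$ be the number of ideal sheaves in $\cO_C$ whose quotient has finite support and dimension $c$ over $\F_q$. The local count in the next proof is due to Lustig \cite{Lus}. We include the argument since it is short.

\begin{lemma}\label{lem:ideals}
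For every $\epsilon>0$ we have $\sum_{c\geq0}N(g,c)\,q^{-c}\exp(-\epsilon c)\leq\exp(4d/\epsilon)$.
\end{lemma}

\begin{proof}
Let $R$ be the local ring of the plane at a closed point, with residue field of size $\ell$ and regular parameters $u,w$. For an ideal $J$ of finite colength, put $J_i=(J:u^i)$, and let $\lambda_i$ be the length of $R/(J_i+uR)$. Then $\lambda_0\geq\lambda_1\geq\cdots$ is a partition of the colength of $J$.

Since $J\cap uR=uJ_1$ and $J+uR=(u,w^{\lambda_0})$, we have
\[
J=uJ_1+(w^{\lambda_0}+uh)R
\]
for some $h\in R$, which matters only modulo $J_1$. The inclusion $J\subseteq J_1$ forces $uh\equiv-w^{\lambda_0}$ modulo $J_1$. The kernel of multiplication by $u$ on $R/J_1$ has the same size as its cokernel, namely $\ell^{\lambda_1}$. So there are at most $\ell^{\lambda_1}$ choices for $h$. By induction, at most $\ell^{\lambda_1+\lambda_2+\cdots}$ ideals give the partition $\lambda$. Summing over the conjugate partitions, we see that the generating function of ideals by colength is at most $\prod_{j\geq1}(1-\ell^{j-1}U^j)^{-1}$ coefficientwise.

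Multiplying over the closed points of $C$ gives
\[
\sum_cN(g,c)T^c\leq\prod_{j\geq1}Z_C(q^{j-1}T^j),
\qquad
Z_C(U)=\exp\sum_{m\geq1}|C(\F_{q^m})|\frac{U^m}{m}.
\]
As $g$ is monic, $|C(\F_{q^m})|\leq d(q^m+1)\leq2dq^m$. For $T=\exp(-\epsilon)/q$, the logarithm of the product is therefore at most
\[
2d\sum_{m\geq1}\frac1m\sum_{j\geq1}\exp(-jm\epsilon)\leq\frac{2d}{\epsilon}\sum_{m\geq1}\frac1{m^2}\leq\frac{4d}{\epsilon}.\qedhere
\]
\end{proof}

\subsection{From pencils to sheaves}

Call a coherent sheaf on the plane \emph{pure} if its support has dimension at most $1$ and it has no nonzero subsheaf of finite length. Its \emph{divisor} is the sum of the components of its support, each weighted by the length of the sheaf at the generic point.

For a monic form $f$ of degree $n$ and an integer $e$, let $\mathcal M(f,e)$ be the set of isomorphism classes of pure sheaves $F$ with divisor $\{f=0\}$ such that
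\[
H^1(F(-1))=0,\qquad h^0(F(-1))=e.
\]
Define the \emph{mass} $m(f,e)=\sum_{F\in\mathcal M(f,e)}1/|\Aut F|$. In particular $m(1,0)=1$, and $m(1,e)=0$ for $e\neq0$. Multiplication by $y$ embeds $F(j-1)$ in $F(j)$ with finitely supported cokernel of dimension $n$. Hence
\begin{equation}\label{eq:h0}
h^0(F)=e+n,\qquad h^0(F(-3))\leq e\qquad(F\in\mathcal M(f,e)).
\end{equation}

\begin{lemma}\label{lem:pairs}
The number of pairs $A,B\in\Mat_n(\F_q)$ with $\det(x-yA-zB)=f$ is at most $|\GL_n(\F_q)|\,m(f,0)$.
\end{lemma}

\begin{proof}
Let $F$ be the cokernel of the injection $x-yA-zB\colon\cO(-1)^n\to\cO^n$. This resolution shows that $F$ is pure with divisor $\{f=0\}$, and that $F(-1)$ has no cohomology. So $F\in\mathcal M(f,0)$.

The resolution also gives $H^0(F)=\F_q^n$ and $H^0(F(1))=yH^0(F)\oplus zH^0(F)$, with $xv=yAv+zBv$. Thus $F$ together with a basis of $H^0(F)$ determines the pair. Since $F$ is globally generated, $\Aut F$ acts freely on these bases. Hence $F$ arises from at most $|\GL_n(\F_q)|/|\Aut F|$ pairs.
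\end{proof}

\subsection{A recursion for the mass}

We split off the subsheaf generated by one section. Put $\widetilde m(f,e)=q^{-n(n-3)/2}m(f,e)$, where $n=\deg f$.

\begin{lemma}\label{lem:recursion}
If $f\neq1$, then
\[
\widetilde m(f,e)\leq2\sum_{g}\sum_{c\geq0}N(g,c)\,q^{-c}\,\widetilde m\Bigl(f/g,\ e+\tbinom{\deg g}{2}-c\Bigr),
\]
where $g$ runs over the nonconstant monic forms dividing $f$.
\end{lemma}

\begin{proof}
We may assume $e\geq0$. Let $F\in\mathcal M(f,e)$ and $0\neq v\in H^0(F)$. The sheaf $\cO v$ is a pure quotient of $\cO$. It is therefore $\cO_C$ for a curve $C=\{g=0\}$, where $g\mid f$. Put $d=\deg g$.

Let $S\subseteq F$ be the largest subsheaf containing $\cO v$ for which $S/\cO v$ has finite length. Let $c$ be the dimension of this quotient, and put $Q=F/S$. Then $Q$ is pure, and $H^1(Q(-1))=0$ because $Q$ is a quotient of $F$. The Euler characteristic of $\cO_C(-1)$ is $-\binom d2$, so
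\[
Q\in\mathcal M(f/g,e'),\qquad e'=e+\tbinom d2-c.
\]

We first count the pairs $(S,v)$. By purity, $g$ annihilates $S$, and the only automorphism of $S$ that fixes $v$ is the identity. The curve $C$ is Gorenstein, so $\mathcal{H}om(-,\cO_C)$ is a duality on pure $\cO_C$-modules \cite[Theorem 3.3.10]{BH}. It turns the inclusion $\cO_C\subseteq S$ into an ideal of $\cO_C$ of colength $c$. Hence there are at most $N(g,c)$ isomorphism classes of pairs $(S,v)$ with given $g$ and $c$.

Next we count the extensions. Riedtmann's formula \cite{Rie}, which is the orbit--stabiliser theorem applied to short exact sequences, states that
\[
\sum_F\frac{\#\{S'\subseteq F\mid S'\cong S,\ F/S'\cong Q\}}{|\Aut F|}
=\frac{|\Ext^1(Q,S)|}{|\Hom(Q,S)|\,|\Aut S|\,|\Aut Q|}.
\]
By Riemann--Roch, $\sum_i(-1)^i\dim\Ext^i(Q,S)=-d(n-d)$. By Serre duality, $\Ext^2(Q,S)$ is dual to $\Hom(S,Q(-3))$. Since $Q$ is pure, evaluation at $v$ embeds the latter space in $H^0(Q(-3))$, which has dimension at most $e'$ by \eqref{eq:h0}. Therefore
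\[
|\Ext^1(Q,S)|/|\Hom(Q,S)|\leq q^{d(n-d)+e'}.
\]

Now count the pairs $(F,v)$ with weight $1/|\Aut F|$. Using \eqref{eq:h0} again, we obtain
\[
(q^{e+n}-1)\,m(f,e)\leq\sum_{g,c}N(g,c)\,q^{d(n-d)+e'}\,m(f/g,e').
\]
We have $q^{e+n}-1\geq q^{e+n}/2$. After normalising, the exponent of $q$ in each term is
\[
d(n-d)+e'-e-n+\frac{(n-d)(n-d-3)}2-\frac{n(n-3)}2=-c-(n-d)\leq-c.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fibre}]
Homogenise $f$ by setting $t=z/y$, and iterate Lemma~\ref{lem:recursion}. This gives
\[
\widetilde m(f,0)\leq2^n\sum_{f=g_1\cdots g_k}\ \sum_{c_1,\dots,c_k}\ \prod_{i=1}^kN(g_i,c_i)\,q^{-c_i}.
\]
The outer sum is over at most $n^n$ ordered factorisations. The inner sum is restricted by $\sum_ic_i=\sum_i\binom{\deg g_i}2\leq n^2/2$, so it is at most $\exp(\epsilon n^2/2+4n/\epsilon)$ by Lemma~\ref{lem:ideals}. Taking $\epsilon=n^{-1/2}$ gives $\widetilde m(f,0)\leq\exp(6n^{3/2})$.

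By Lemma~\ref{lem:pairs}, at most $\exp(6n^{3/2})\,q^{n^2+n(n-3)/2}$ pairs have $\chi_{A+tB}=f$. It remains to divide by $q^{2n^2-2}$.
\end{proof}

\subsection{Additive rank}

The \emph{additive rank} of a matrix over $\Fbar$ is the dimension of the $\F_p$-span of its eigenvalues. Fix an element $\tau\in\Fbar$ of degree $n+1$ over $\F_q$.

\begin{proposition}\label{prop:additive-rank}
Let $r\geq0$, and let $A,B\in\slfrak_n(\F_q)$ be uniformly random. The probability that $A+\tau B$ has additive rank at most $r$ is at most
\[
2\exp(6n^{3/2})\,q^{(2n+1)r-n^2/2}.
\]
\end{proposition}

\begin{proof}
Let $W$ be the $\F_p$-span of the eigenvalues, and let $j\leq r$ be its dimension. The group $W$ is Galois stable over $\F_{q^{n+1}}$. Hence $\prod_{w\in W}(x-w)$ is an additive polynomial $x^{p^j}+\sum_{i<j}c_ix^{p^i}$ with all $c_i\in\F_{q^{n+1}}$. This leaves at most $2q^{(n+1)r}$ possibilities for $W$. For each of them there are at most $p^{rn}$ lists of eigenvalues.

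The coefficients of $\chi_{A+tB}$ have degree at most $n$ in $t$, so $\chi_{A+\tau B}$ determines $\chi_{A+tB}$. The claim now follows from Theorem~\ref{thm:fibre}.
\end{proof}

\section{Extracting matrices of small rank}\label{sec:extract}

In this section we show that an element of large additive rank in an irreducible Lie algebra produces an ideal spanned by matrices of small rank.

\subsection{Popular differences}

Let $\Gamma$ be a vector space over $\F_p$, and let $m\colon\Gamma\to\mathbf Z_{\geq0}$ be a function whose values sum to $n$. Put
\[
\sigma(\alpha)=\sum_{\mu\in\Gamma}\min\{m(\mu),m(\mu+\alpha)\}.
\]
The next lemma is a weighted edge isoperimetric inequality, proved by the usual entropy argument.

\begin{lemma}\label{lem:entropy}
If $\alpha_1,\dots,\alpha_h\in\Gamma$ are linearly independent, then $\sum_i\sigma(\alpha_i)\leq n\log_2n$.
\end{lemma}

\begin{proof}
Let $\xi$ be a random element of $\Gamma$ with law $m/n$, and let $H$ denote entropy in bits. Write $\xi$ in a basis containing the $\alpha_i$. The chain rule, together with the fact that conditioning reduces entropy, gives
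\[
\sum_iH(\xi\mid\xi+\F_p\alpha_i)\leq H(\xi)\leq\log_2n.
\]
It suffices to show that the $i$-th term is at least $\sigma(\alpha_i)/n$. Working on each coset of $\F_p\alpha_i$, we need that a distribution $(\theta_j)_{j\in\F_p}$ has entropy at least $\sum_j\min\{\theta_j,\theta_{j+1}\}$.

Let $\theta=\max_j\theta_j$. If $\theta\leq1/2$, the entropy is at least $1$ and the sum is at most $1$. If $\theta>1/2$, the sum is at most $2(1-\theta)$. The entropy is at least that of the distribution $(\theta,1-\theta)$, which is at least $2(1-\theta)$ by concavity.
\end{proof}

\subsection{An ideal spanned by matrices of small rank}

\begin{proposition}\label{prop:ideal}
Let $s\geq1$, and let $L\leq\glfrak_n(\Fbar)$ act irreducibly. Suppose that some $X\in L$ has additive rank greater than $1+(2n\log_2n)/s$. Then $L$ has a nonzero ideal spanned by matrices of rank at most $s$.
\end{proposition}

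\begin{proof}
Let $V_\mu$ be the generalised eigenspaces of $X$, and put $m(\mu)=\dim V_\mu$. Let $L=\bigoplus_\alpha L_\alpha$ be the decomposition into generalised eigenspaces of $\ad_X$. An element of $L_\alpha$ maps each $V_\mu$ into $V_{\mu+\alpha}$, so it has rank at most $\sigma(\alpha)$.

Let $\Delta$ be the $\F_p$-span of all $\alpha$ with $\sigma(\alpha)>s/2$. By Lemma~\ref{lem:entropy}, we have $\dim\Delta\leq(2n\log_2n)/s$. Put
\[
L^0=\bigoplus_{\alpha\in\Delta}L_\alpha,\qquad L^1=\bigoplus_{\alpha\notin\Delta}L_\alpha,\qquad I=L^1+[L^1,L^1].
\]
If $L^1=0$, then the sum of the $V_\mu$ over any coset of $\Delta$ is invariant under $L$. By irreducibility, all eigenvalues of $X$ then lie in one coset, which contradicts the hypothesis. So $I\neq0$.

Since $[L^0,L^1]\subseteq L^1$, the algebra $L^0$ normalises $I$. Also $[L^1,I]\subseteq[L^1,L^0+L^1]\subseteq I$. Thus $I$ is an ideal. It is spanned by matrices of rank at most $s/2$ and their commutators, and all of these have rank at most $s$.
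\end{proof}

\section{Lie algebras spanned by matrices of small rank}\label{sec:small-rank}

Throughout this section, $V$ is a vector space of dimension $n$ over an algebraically closed field, and $s$ is a positive integer. We prove the following result.

\begin{theorem}\label{thm:small-rank}
Let $I\leq\slfrak(V)$ be an irreducible Lie subalgebra spanned by elements of rank at most $s$, where $n\geq31s^{11}$. Then $I=\slfrak(V)$, or $V\cong V^*$ as $I$-modules.
\end{theorem}

This is a quantitative relative of the theorem of Baranov and Strade \cite{BS} on irreducible finitary Lie algebras. Their theorem excludes characteristics $2$ and $3$, and we do not use it.

\subsection{Two tools}

The first tool says that operators of small rank generate a cyclic module in few steps.

\begin{lemma}\label{lem:short}
Let $M$ be a finite dimensional module over a Lie algebra $I$, generated by $v\neq0$. Suppose that $I$ is spanned by a set $\mathcal Y$ of elements acting on $M$ with rank at most $s$. Then $M$ is spanned by the vectors $Y_1\cdots Y_\ell v$ with $Y_i\in\mathcal Y$ and $0\leq\ell\leq s$. Moreover, $\dim Iv\geq(\dim M-1)/s$.
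\end{lemma}

\begin{proof}
Let $M_\ell$ be the span of the images of $v$ under words in $\mathcal Y$ of length at most $\ell$. Put $R_\ell=M_\ell/M_{\ell-1}$ and $R=\bigoplus_\ell R_\ell$. The elements of $\mathcal Y$ induce commuting operators of degree $1$ on $R$. The image of the operator induced by $Y$ lies in the graded space associated with $YM$, so it has dimension at most $s$.

Suppose that $Y_1\cdots Y_\ell v\neq0$ in $R_\ell$. By commutativity, the vectors $Y_1\cdots Y_jv\in R_j$ for $1\leq j\leq\ell$ are all nonzero. They lie in $Y_1R$ and have distinct degrees, so $\ell\leq s$. This proves the first claim.

Now choose $Y_1,\dots,Y_d\in\mathcal Y$ such that the $Y_iv$ form a basis of $R_1$. Then $d\leq\dim Iv$, and commutativity gives $\bigoplus_{\ell\geq1}R_\ell=\sum_iY_iR$. Hence $\dim M-1\leq sd$.
\end{proof}

The second tool is the block theorem of Jezernik and Zozaya.

\begin{theorem}[{\cite[Theorem 8.4]{JZ}}]\label{thm:block}
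Suppose $V=M\oplus N$ with $\dim M\geq3$, and regard $\slfrak(M)$ as acting by zero on $N$. The only irreducible Lie subalgebra of $\slfrak(V)$ containing $\slfrak(M)$ is $\slfrak(V)$ itself.
\end{theorem}

\subsection{Producing a block}

For $v\in V$ and $\phi\in V^*$, we write $v\otimes\phi$ for the operator $u\mapsto\phi(u)v$. We write $\phi Z$ for $\phi\circ Z$.

\begin{proof}[Proof of Theorem~\ref{thm:small-rank}]
Assume $V\not\cong V^*$. Let $\mathcal Y$ be the set of elements of $I$ of rank at most $s$. For a formal word $w=Y_1\cdots Y_\ell$ in $\mathcal Y$, define two operators on $V$ by
\[
\rho(w)=Y_1\cdots Y_\ell,\qquad\rho^*(w)=(-1)^\ell\,Y_\ell\cdots Y_1,
\]
and extend these maps linearly. The word $w$ acts on $V$ by $\rho(w)$, and on $V^*$ by $\phi\mapsto\phi\rho^*(w)$.

\smallskip\noindent\emph{Step 1: separating $V$ from $V^*$ with few letters.}
Fix a nonzero $Y\in\mathcal Y$ of rank $t\leq s$, and write $Y=\sum_{i=1}^tv_i\otimes\phi_i$. The simple modules $V$ and $V^*$ are not isomorphic. By the density theorem, the vector $(v_1,\dots,v_t,\phi_1,\dots,\phi_t)$ generates the module $V^t\oplus(V^*)^t$. Elements of $\mathcal Y$ act on this module with rank at most $2s^2$.

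Choose $v'\in V$ with $Yv'=v_1$. By Lemma~\ref{lem:short}, some linear combination $b$ of words of length at most $2s^2$ sends the generating vector to $(v',0,\dots,0)$. Then $a=YbY$ satisfies
\begin{equation}\label{eq:a}
\rho(a)=v_1\otimes\phi_1,\qquad\rho^*(a)=0.
\end{equation}
The pairs $(\rho(YwY),\rho^*(YwY))$ lie in $(Y\End(V)Y)^2$, a space of dimension at most $2s^2$. So \eqref{eq:a} can be achieved with $a$ a combination of at most $2s^2$ words $YwY$, with each $w$ of length at most $2s^2$. The set $\mathcal Y_0$ of letters occurring in this $a$ has size at most $4s^4+1\leq5s^4$.

\smallskip\noindent\emph{Step 2: operators of rank one.}
Let $I'$ be the space of all $Z\in I$ with $Y'ZY''=0$ for all $Y',Y''\in\mathcal Y_0$. Each pair of letters imposes at most $s^2$ linear conditions, so $I'$ has codimension at most $25s^{10}$ in $I$.

Let $Z\in I'$, and let $w=Y_1\cdots Y_\ell$ be a nonempty word in $\mathcal Y_0$. In the expansion of the iterated bracket, every term with letters on both sides of $Z$ vanishes. Hence
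\[
\ad_{Y_1}\cdots\ad_{Y_\ell}Z=\rho(w)Z+Z\rho^*(w).
\]
By \eqref{eq:a}, it follows that $v_1\otimes\phi_1Z\in I$. Thus $v_1\otimes\Psi\subseteq I$, where $\Psi=\phi_1I'$. Lemma~\ref{lem:short} applied to $V^*$ gives
\[
m:=\dim\Psi\geq\frac{n-1}s-25s^{10}\geq5s^{10}\geq2s^2+3.
\]

\smallskip\noindent\emph{Step 3: moving the image.}
Let $u=Y_1\cdots Y_\ell v_1$ with $Y_i\in\mathcal Y$ and $\ell\leq s$. If $\psi\in\Psi$ satisfies $\psi Y_i=0$ for all $i$, then
\[
u\otimes\psi=\ad_{Y_1}\cdots\ad_{Y_\ell}(v_1\otimes\psi)\in I.
\]
These $\psi$ form a subspace of codimension at most $s^2$ in $\Psi$. By Lemma~\ref{lem:short}, the vectors $u$ of this form span $V$. We can therefore choose $u_1,\dots,u_m\in V$ that give a basis of $\Psi^*$, together with subspaces $\Psi_i\leq\Psi$ of codimension at most $s^2$, such that $u_i\otimes\Psi_i\subseteq I$.

\smallskip\noindent\emph{Step 4: the block.}
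Each $\Psi_i$ vanishes on at most $s^2$ of the vectors $u_j$. By averaging, there is an index $j$ such that $J=\{i\mid\Psi_i(u_j)\neq0\}$ has at least $m-s^2$ elements. For $i\in J$, choose $\psi\in\Psi_i$ with $\psi(u_j)=1$. Then for every $\psi'\in\Psi_j$ with $\psi'(u_i)=0$ we have
\[
u_i\otimes\psi'=[u_i\otimes\psi,\ u_j\otimes\psi']\in I.
\]
The vectors $u_i$ with $i\in J$ span a subspace of $\Psi_j^*$ of dimension at least $m-2s^2\geq3$. So there are $i_1,i_2,i_3\in J$ and $\psi_1,\psi_2,\psi_3\in\Psi_j$ with $\psi_l(u_{i_k})=\delta_{kl}$. It follows that $I$ contains $u_{i_k}\otimes\psi_l$ for all $k\neq l$.

These six operators generate $\slfrak(M)$ for $M=\langle u_{i_1},u_{i_2},u_{i_3}\rangle$, and they vanish on the complement $N=\bigcap_l\ker\psi_l$. Theorem~\ref{thm:block} gives $I=\slfrak(V)$.
\end{proof}

\section{Irreducible pairs}\label{sec:irr}

We now prove Theorem~\ref{thm:irr}. Let $V=\F_q^n$, and let a bar denote extension of scalars to $\Fbar$.

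\subsection{Three kinds of irreducible subalgebras}

\begin{proposition}\label{prop:three}
Let $s$ be a positive integer with $n\geq31s^{11}$, and let $L$ be a proper, absolutely irreducible subalgebra of $\slfrak_n(\F_q)$. Then at least one of the following holds.
\begin{enumerate}[\upshape(a)]
\item Every element of $\overline L$ has additive rank at most $1+(2n\log_2n)/s$.
\item There is $G\in\GL_n(\F_q)$ with $G^\top=\pm G$ such that $Z^\top G+GZ\in\F_qG$ for all $Z\in L$.
\item There are a decomposition $V=W\otimes U$ with $2\leq\dim U\leq s$ and a local algebra $\mathcal B\leq\End(U)$ with residue field $\F_q$ such that $\mathcal A=\End(W)\otimes\mathcal B$ satisfies $[L,\mathcal A]\subseteq\mathcal A$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that (a) fails. Let $I$ be the sum of all ideals of $\overline L$ that are spanned by matrices of rank at most $s$. By Proposition~\ref{prop:ideal}, we have $I\neq0$. This ideal is stable under the Frobenius map, so it is spanned by $I\cap L$.

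Assume first that $I$ acts irreducibly on $\overline V$. By Theorem~\ref{thm:small-rank} and Schur's lemma, the $I$-invariant bilinear forms make up a line spanned by a nondegenerate form. This line is defined over $\F_q$ and is stable under transposition. It is also stable under $L$, because $I$ is an ideal. This gives (b).

Assume now that $I$ acts reducibly. We use the standard Clifford argument for ideals. Let $W_0$ be a simple $I$-submodule of $\overline V$, and let $N$ be the largest $I$-submodule all of whose composition factors are isomorphic to $W_0$. For $Z\in\overline L$, the space $N+ZN$ is an $I$-submodule, and $v\mapsto Zv+N$ is a surjective $I$-homomorphism $N\to(N+ZN)/N$. Hence $ZN\subseteq N$, and so $N=\overline V$.

Let $u\geq2$ be the number of composition factors, and put $w=\dim W_0=n/u$. The space $I\overline V$ is nonzero and $L$-invariant, so it equals $\overline V$. Thus $I$ acts nontrivially on $W_0$. A matrix in $I$ that acts nontrivially on $W_0$ has rank at least $u$, and therefore $u\leq s$.

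Let $\mathcal A$ be the unital associative algebra generated by $I\cap L$. Then $[L,\mathcal A]\subseteq\mathcal A$. Since $\overline V$ is faithful, $W_0$ is the only simple module of $\overline{\mathcal A}$. The semisimple quotient of $\mathcal A$ is therefore central simple over $\F_q$, and so it is $\Mat_w(\F_q)$. By Wedderburn's principal theorem, it lifts to a unital subalgebra of $\mathcal A$. This subalgebra gives the decomposition $V=W\otimes U$, and its centraliser in $\mathcal A$ is the local algebra $\mathcal B$ required in (c).
\end{proof}

\subsection{The upper bound}

\begin{lemma}\label{lem:geometric}
The number of pairs in $\slfrak_n(\F_q)$ that generate a subalgebra satisfying \textup{(b)} or \textup{(c)} is at most $q^{3n^2/2+O(n+s^4)}$.
\end{lemma}

\begin{proof}
In case (b) there are at most $2q^{n(n+1)/2}$ choices for $G$. The linear map $Z\mapsto Z^\top G+GZ=GZ\pm(GZ)^\top$ has a kernel of dimension at most $n(n+1)/2$. So each $G$ accounts for at most $q^{n(n+1)+2}$ pairs.

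In case (c), put $u=\dim U$. The radical of $\mathcal B$ is strictly triangular in a suitable basis. Hence $\dim\mathcal B\leq1+\binom u2\leq u^2/2$, and $|\mathcal A|\leq q^{n^2/2}$. Let $E_{ij}$ be the matrix units of $\End(W)\otimes1$. If $[Z,\mathcal A]\subseteq\mathcal A$, then
\[
Z=\sum_i[Z,E_{i1}]E_{1i}+\sum_iE_{i1}ZE_{1i}\ \in\ \mathcal A+1\otimes\End(U).
\]
So each $\mathcal A$ accounts for at most $|\mathcal A|^2q^{2u^2}$ pairs.

For a given $u$ there are at most $q^{u^4}$ subspaces $\mathcal B\leq\End(U)$, and so at most that many conjugacy classes of algebras $\mathcal A$. Since $|\GL_w(\F_q)|\geq q^{w^2}/4$ for every $w$, we have $|\mathcal A^\times|\geq|\mathcal A|/4$. Each class therefore has at most $4q^{n^2}/|\mathcal A|$ members. The total number of pairs in case (c) is at most $4s\,q^{3n^2/2+3s^4}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:irr}, upper bound]
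We may assume $n\geq31$. Apply Proposition~\ref{prop:three} with $s=\lfloor(n/31)^{1/11}\rfloor$ to the Lie algebra generated by $A$ and $B$. By Lemma~\ref{lem:geometric}, cases (b) and (c) have probability at most $q^{-n^2/2+O(n)}$. In case (a), the matrix $A+\tau B$ has additive rank $O(n^{10/11}\log n)$. By Proposition~\ref{prop:additive-rank}, this has probability at most $q^{-n^2/2+O(n^{21/11}\log n)}$.
\end{proof}

\subsection{The lower bound}

Let $e_1,\dots,e_n$ be the standard basis of $V$, and put
\begin{equation}\label{eq:example}
A_0=\sum_{i<n}E_{i,i+1},\qquad B_0=A_0^\top,\qquad G_0=\sum_i(-1)^iE_{i,n+1-i}.
\end{equation}
Both $A_0$ and $B_0$ satisfy $Z^\top G_0+G_0Z=0$. The solutions of this equation form a Lie algebra of dimension at most $n(n+1)/2$, which is less than $n^2-1$ for $n\geq3$.

\begin{proof}[Proof of Theorem~\ref{thm:irr}, lower bound]
The isometry group of $G_0$ is $\Sp_n(\F_q)$ if $n$ is even, and $\mathrm O_n(\F_q)$ if $n$ and $q$ are odd. If $n$ is odd and $q$ is even, it contains $\Sp_{n-1}(\F_q)$. In all cases its order is at least $q^{n(n-1)/2}/2$. Hence at least $q^{n(n-1)/2-n}/2$ isometries $h$ fix $e_1$.

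Since $e_1$ is a cyclic vector for $B_0$, the matrices $hB_0h^{-1}$ are distinct, and each of them has $e_1$ as a cyclic vector. Every nonzero $A_0$-invariant subspace of $\overline V$ contains $e_1$. So every pair $(A_0,hB_0h^{-1})$ is absolutely irreducible. None of these pairs generates $\slfrak_n(\F_q)$, because they preserve $G_0$.

Each of the at least $q^{n^2-n}/4$ conjugates of $A_0$ has equally many such partners. Dividing by $q^{2n^2-2}$ gives $\pirr(n,q)\geq q^{-n^2/2-5n/2}/8$.
\end{proof}

\section{Reducible pairs}\label{sec:red}

In this section we refine the union bound of \cite[Section 7]{JZ} to an asymptotic formula.

\begin{proposition}\label{prop:red}
For $n\geq3$,
\[
\pred(n,q)=\frac2{q^{n-2}(q-1)}+O\bigl(q^{-\max\{n,\,2n-4\}}\bigr).
\]
\end{proposition}

\begin{proof}
The off-diagonal entries of a random element of $\slfrak_n(\F_q)$ are independent and uniform in any basis. A given subspace of dimension $d$ is therefore invariant under the pair with probability $q^{-2d(n-d)}$. There are at most $4q^{d(n-d)}$ such subspaces, so the dimensions $2\leq d\leq n-2$ contribute $O(q^{4-2n})$ in total. This range is empty for $n=3$.

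The expected number of invariant lines and hyperplanes is
\[
2\,\frac{q^n-1}{q-1}\,q^{2-2n}=\frac2{q^{n-2}(q-1)}+O(q^{1-2n}).
\]
Consider two distinct subspaces, each a line or a hyperplane. If one contains the other, a matrix preserves both when $2n-3$ off-diagonal entries vanish in an adapted basis, and there are $O(q^{2n-3})$ such configurations. Otherwise $2n-2$ entries must vanish, and there are $O(q^{2n-2})$ configurations. By Bonferroni's inequalities, the probability of an invariant line or hyperplane differs from the expectation above by $O(q^{3-2n})$.

Finally, a pair that is irreducible but not absolutely irreducible centralises a subfield $\F_{q^\ell}\leq\Mat_n(\F_q)$, where $\ell\mid n$ and $\ell\geq2$. For a given $\ell$ these subfields are conjugate, and their centralisers are copies of $\Mat_{n/\ell}(\F_{q^\ell})$. So there are at most $4q^{n^2(1-1/\ell)}$ of them, and together they contribute at most $4q^{2-n^2(1-1/\ell)}$. The sum over $\ell$ is $O(q^{-4})$ for $n=3$. For $n\geq4$ it is at most $4nq^{2-n^2/2}=O(q^{4-2n})$.
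\end{proof}

\section{Bounded dimension}\label{sec:bounded}

Theorem~\ref{thm:irr} gives no useful upper bound for small $n$. In this range we apply the method of distinct differences used in \cite{CJZ,JZ} to the pencil $A+tB$. Throughout this section, $n\geq3$ and $k$ is an algebraic closure of $\F_q(t)$.

A \emph{short relation} among $\lambda_1,\dots,\lambda_n$ is an equation $\lambda_i+\lambda_j=\lambda_l+\lambda_m$ with four distinct indices or, if $p$ is odd, an equation $\lambda_i+\lambda_j=2\lambda_l$ with three distinct indices. Call a polynomial \emph{Sidon} if its roots are distinct and satisfy no short relation.

\subsection{Subalgebras with a Sidon element}

\begin{lemma}\label{lem:sidon}
Let $L\leq\slfrak_n(k)$ be irreducible, and suppose that $\chi_X$ is Sidon for some $X\in L$. Then either $L=\slfrak_n(k)$, or $p=2$ and there is an invertible, symmetric, non-alternating matrix $G$ such that $GZ$ is symmetric for all $Z\in L$.
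\end{lemma}

\begin{proof}
We may assume that $X$ is diagonal. The eigenspaces of $\ad_X$ are the space of diagonal matrices together with the spaces $kE_{ij}$ if $p$ is odd, or $kE_{ij}+kE_{ji}$ if $p=2$. The algebra $L$ is the sum of its intersections with these spaces.

For $i\neq j$, write $i\to j$ if some element of $L$ has a nonzero $(i,j)$ entry. By irreducibility, this directed graph is strongly connected. For distinct $i,j,l$ we have
\begin{equation}\label{eq:bracket}
[aE_{ij}+bE_{ji},\ a'E_{jl}+b'E_{lj}]=aa'E_{il}-bb'E_{li}.
\end{equation}
So $i\to j\to l$ implies $i\to l$, and hence $i\to j$ for all $i\neq j$. If $p$ is odd, then $L$ contains every $E_{ij}$ with $i\neq j$, and we are done.

Let $p=2$. If $E_{ij}\in L$ for some $i\neq j$, then \eqref{eq:bracket} gives $E_{il},E_{lj}\in L$ for every $l\neq i,j$. Repeating this step gives all off-diagonal matrix units, since $n\geq3$.

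Otherwise each $L\cap(kE_{ij}+kE_{ji})$ is spanned by a matrix $E_{ij}+c_{ij}E_{ji}$ with $c_{ij}\neq0$. We have $c_{ij}c_{ji}=1$, and \eqref{eq:bracket} gives $c_{ij}c_{jl}=c_{il}$. Thus $c_{ij}=d_i/d_j$ for suitable nonzero $d_i$, and $G=\diag(d_1,\dots,d_n)$ has the required property.
\end{proof}

\subsection{Most polynomials are Sidon}

\begin{proposition}\label{prop:sidon}
Assume $(n,p)\neq(3,3),(4,2)$. A uniformly random $f\in\mathcal F$ fails to be Sidon with probability $O_n(q^{-n})$.
\end{proposition}

\begin{proof}
Identify $x^n+a_2x^{n-2}+\dots+a_n$ with the point $(a_2,\dots,a_n)\in k^{n-1}$. The polynomials that are not Sidon form the zero set of a polynomial $D(a_2,\dots,a_n)$ that depends only on $n$ and the parity of $p$. Let $\mathcal E\subseteq k^{n-3}$ be the closed set of all $(a_2,\dots,a_{n-2})$ for which $D$ vanishes identically in $a_{n-1}$ and $a_n$.

For random $f\in\mathcal F$, the coefficients $a_i$ are independent and uniform in sets of size $q^{i+1}$. By the Schwartz--Zippel lemma, the probability that $D=0$ and $(a_2,\dots,a_{n-2})\notin\mathcal E$ is $O_n(q^{-n})$. It remains to bound the probability of $\mathcal E$.

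\smallskip\noindent\emph{Step 1: $\mathcal E$ has codimension at least $2$.}
Take a point of $\mathcal E$, and put $f_0=x^n+a_2x^{n-2}+\dots+a_{n-2}x^2$. Consider $g=f_0+ax+b$ with indeterminates $a,b$. This polynomial is irreducible over $k(a,b)$, and it is separable since $g'\neq0$. For a root $\lambda$ we have $k(a,b,\lambda)=k(a,\lambda)$, with $a$ and $\lambda$ algebraically independent. The polynomial
\[
\frac{g(x)}{x-\lambda}=\frac{f_0(x)-f_0(\lambda)}{x-\lambda}+a
\]
is irreducible over this field. So the Galois group of $g$ is $2$-transitive.

Let $\mathcal R\leq\F_p^n$ be the space of linear relations among the roots of $g$. It is Galois stable and contains $\mathbf 1=(1,\dots,1)$. By the definition of $\mathcal E$, it also contains the coefficient vector $\nu$ of a short relation. This vector has two equal coordinates. It is not a multiple of $\mathbf 1$, precisely because $(n,p)\neq(3,3),(4,2)$. If $\mathcal R=\langle\mathbf 1,\nu\rangle$, then the pairs of distinct indices at which all vectors of $\mathcal R$ agree form a nonempty, proper, Galois stable set. This contradicts $2$-transitivity, so $\dim\mathcal R\geq3$.

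The monic polynomials of degree $n$ whose roots satisfy three independent relations over $\F_p$ form a closed set of dimension $n-3$. Indeed, this set is the image of finitely many linear spaces of that dimension under a finite map. We have shown that it contains $\mathcal E\times k^2$. Thus $\dim\mathcal E\leq n-5$. In particular $\mathcal E$ is empty for $n\leq4$, and we now assume $n\geq5$.

\smallskip\noindent\emph{Step 2: $\mathcal E$ contains no plane in the directions $a_{n-3},a_{n-2}$.}
Fix $a_2,\dots,a_{n-4}$, and let the last four coefficients be indeterminates. The resulting polynomial is separable, as in Step 1. Any four of its roots determine the four indeterminates by interpolation, so they are algebraically independent over $k$. Hence the polynomial is Sidon.

\smallskip\noindent\emph{Step 3: counting.}
Project $\mathcal E$ to $k^{n-5}$ by forgetting $a_{n-3}$ and $a_{n-2}$. Let $\mathcal E'$ be the set of points whose fibre is infinite. By Step 1, we have $\dim\mathcal E'\leq n-6$, so $\mathcal E'$ is empty if $n=5$. The sets $\mathcal E$ and $\mathcal E'$ are defined by formulas that depend only on $n$ and the parity of $p$. By quantifier elimination, the finite fibres have size $O_n(1)$, and $\mathcal E'$ lies in a hypersurface of degree $O_n(1)$.

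The finite fibres thus contribute probability $O_n(q^{-(n-2)-(n-1)})$. By Step 2, each infinite fibre lies in a plane curve of degree $O_n(1)$. Two applications of the Schwartz--Zippel lemma show that these fibres contribute $O_n(q^{-3}\cdot q^{-(n-2)})$. Both bounds are $O_n(q^{-n})$.
\end{proof}

\subsection{Irreducible pairs in bounded dimension}

\begin{proposition}\label{prop:bounded}
If $(n,p)\neq(3,2),(3,3),(4,2)$, then $\pirr(n,q)=O_n(q^{-n})$. If $q$ is even, then $\pirr(3,q)=q^{-1}+O(q^{-2})$.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:fibre} and Proposition~\ref{prop:sidon}, the polynomial $\chi_{A+tB}$ is Sidon outside an event of probability $O_n(q^{-n})$. Suppose that it is Sidon and that the pair is absolutely irreducible. Apply Lemma~\ref{lem:sidon} to the Lie algebra generated by $A$ and $B$ over $k$. For odd $p$, this proves the claim.

Let $p=2$. If the pair does not generate, then it preserves a form $G$ as in the lemma. By Schur's lemma, $G$ is unique up to scalars. Since invariance is a system of linear equations over $\F_q$, we may take $G$ over $\F_q$.

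The matrices $Z$ with $GZ$ symmetric form a Lie algebra of dimension $n(n+1)/2$. It contains $vv^\top G$ for every $v$, and this matrix has trace $v^\top Gv$. As $G$ is not alternating, the trace does not vanish on this algebra. A random pair in $\slfrak_n(\F_q)$ therefore preserves a given $G$ with probability $q^{-n(n-1)}$. Up to scalars there are at most $(1+O(1/q))\,q^{n(n+1)/2-1}$ forms, so
\[
\pirr(n,q)\leq\bigl(1+O(1/q)\bigr)\,q^{-(n-1)(n-2)/2}+O_n(q^{-n}).
\]
For $n\geq5$ we have $(n-1)(n-2)/2\geq n$, which proves the first claim. For $n=3$ we obtain the upper bound in the second.

For the lower bound, let $n=3$. Up to scalars there are $(1+O(1/q))\,q^5$ nondegenerate symmetric forms $G$. All of them are non-alternating, and all are equivalent over $\Fbar$ to the form $G_0$ in \eqref{eq:example}. Choose nine words of bounded length in $A_0,B_0$ that span the matrix algebra. Their determinant is a nonzero polynomial of bounded degree on the space of traceless pairs preserving $G$. Hence a proportion $1-O(1/q)$ of these pairs is absolutely irreducible. Such a pair determines $G$ up to scalars and does not generate. Thus $\pirr(3,q)\geq(1-O(1/q))\,q^5\cdot q^{-6}$.
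\end{proof}

\subsection{The main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:irr}, there is an absolute constant $n_0\geq4$ such that $\pirr(n,q)\leq q^{-2n}$ for all $n\geq n_0$. In this range, Proposition~\ref{prop:red} gives the stated formula with relative error $O(q^{3-n})$. For $3\leq n<n_0$, Propositions~\ref{prop:red} and~\ref{prop:bounded} give it with relative error $O(q^{-1})$. So we may take $c=1/n_0$. The same two propositions give $\pi(3,q)=q^{-1}+O(q^{-2})$ for even $q$.

Finally, a pair generates $\slfrak_2(\F_q)$ exactly when it spans a plane that is not a subalgebra. Of the $q^2+q+1$ planes, exactly $q+1$ are subalgebras. They are the Borel subalgebras if $q$ is odd, and the planes containing the centre if $q$ is even. Hence
\[
1-\pi(2,q)=(1-q^{-3})(1-q^{-2})\,\frac{q^2}{q^2+q+1}=(1-q^{-1})(1-q^{-2}).\qedhere
\]
\end{proof}

\begin{thebibliography}{KMP12}

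\bibitem[Bab89]{Bab} L. Babai, \emph{The probability of generating the symmetric group}, J. Combin. Theory Ser. A \textbf{52} (1989), 148--153.

\bibitem[BS02]{BS} A. A. Baranov and H. Strade, \emph{Finitary Lie algebras}, J. Algebra \textbf{254} (2002), 173--211.

\bibitem[Bea00]{Bea} A. Beauville, \emph{Determinantal hypersurfaces}, Michigan Math. J. \textbf{48} (2000), 39--64.

\bibitem[BH93]{BH} W. Bruns and J. Herzog, \emph{Cohen--Macaulay rings}, Cambridge University Press, 1993.

\bibitem[CJZ25]{CJZ} O. Cantor, U. Jezernik and A. Zozaya, \emph{Two-generation of traceless matrices over finite fields}, Linear Algebra Appl. \textbf{713} (2025), 1--17.

\bibitem[CL16]{CL} P.-H. Chaudouard and G. Laumon, \emph{Un th\'eor\`eme du support pour la fibration de Hitchin}, Ann. Inst. Fourier \textbf{66} (2016), 711--727.

\bibitem[CKS26]{CKS} R. K. Choudhary, H. Kishnani and A. Singh, \emph{$2$-generation of Chevalley Lie algebras over finite fields}, arXiv:2610.35537.

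\bibitem[Dix69]{Dix} J. D. Dixon, \emph{The probability of generating the symmetric group}, Math. Z. \textbf{110} (1969), 199--205.

\bibitem[Ebe24]{Ebe} S. Eberhard, \emph{Dixon's asymptotic without CFSG}, Random Structures Algorithms \textbf{64} (2024).

\bibitem[EV19]{EV} S. Eberhard and S.-C. Virchow, \emph{The probability of generating the symmetric group}, Combinatorica \textbf{39} (2019), 273--288.

\bibitem[JZ26]{JZ} U. Jezernik and A. Zozaya, \emph{Random generation of the special linear Lie algebra over finite fields}, arXiv preprint, June 2026.

\bibitem[KL90]{KL} W. M. Kantor and A. Lubotzky, \emph{The probability of generating a finite classical group}, Geom. Dedicata \textbf{36} (1990), 67--87.

\bibitem[KMP12]{KMP} R. V. Kravchenko, M. Mazur and B. V. Petrenko, \emph{On the smallest number of generators and the probability of generating an algebra}, Algebra Number Theory \textbf{6} (2012), 243--291.

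\bibitem[LS96]{LS} M. W. Liebeck and A. Shalev, \emph{Simple groups, probabilistic methods, and a conjecture of Kantor and Lubotzky}, J. Algebra \textbf{184} (1996), 31--57.

\bibitem[Lus55]{Lus} G. Lustig, \emph{\"Uber die Zetafunktion einer arithmetischen Mannigfaltigkeit}, Math. Nachr. \textbf{14} (1955), 309--330.

\bibitem[Rei06]{Rei} M. Reineke, \emph{Counting rational points of quiver moduli}, Int. Math. Res. Not. (2006), Art. ID 70456.

\bibitem[Rie94]{Rie} C. Riedtmann, \emph{Lie algebras generated by indecomposables}, J. Algebra \textbf{170} (1994), 526--546.

\bibitem[SS24]{SS} D. Sercombe and A. Shalev, \emph{Random generation of associative algebras}, J. Lond. Math. Soc. \textbf{109} (2024).

\end{thebibliography}

\end{document}
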